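\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bmG}{\bm{\mathrm{G}}}
\newcommand{\bmH}{\bm{\mathrm{H}}}
\newcommand{\bmZ}{\bm{\mathrm{Z}}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
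\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform nondivergence via almost minimal bases]{UNIFORM NONDIVERGENCE ON HOMOGENEOUS SPACES VIA ALMOST MINIMAL BASES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Zhang and R.~Zhang proved that if a split reductive subgroup $H$ of a semisimple group $G$ has compact centralizer modulo its center, then one compact subset of an arithmetic quotient $G/\Gamma$ meets every $H$-orbit. We give a short proof. Along each orbit we almost minimize a quadratic function of the logarithms of the Gram--Schmidt lengths of a lattice basis, and we show that the resulting bases are uniformly bounded. No result on unipotent flows, Siegel sets or topological coverings is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Fix a semisimple linear algebraic $\Q$-group $\bmG$ and an $\R$-subgroup $\bmH$. We write $\rmG$ and $\rmH$ for the identity components of the Lie groups $\bmG(\R)$ and $\bmH(\R)$, and $\frakg$ and $\frakh$ for their Lie algebras. Let $\Gamma\leq \rmG\cap\bmG(\Q)$ be an arithmetic lattice.

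\begin{defi}
The action of $\rmH$ on $\rmG/\Gamma$ is \textbf{uniformly non-divergent} if some compact subset of $\rmG/\Gamma$ meets every $\rmH$-orbit.
\end{defi}

Two sufficient conditions are classical. The first is that $\bmH$ be semisimple, without compact factors and with finite centralizer. This comes from the work of Dani and Margulis \cite{DM91}; see \cite[Lemma 3.2]{EMV09}. The second, due to Tomanov and Weiss \cite[Theorem 1.3]{TW03} after an argument of Margulis, is that $\bmH$ contain a maximal $\R$-split torus of $\bmG$. Zhang and Zhang \cite[Theorem 1.2]{ZZ21} unified the two in the following theorem, and our purpose is to give a simple proof of it.

\begin{thm}\label{thmMain}
Let $\bmH$ be connected, reductive and without compact factors; for instance, $\bmH$ may be any connected $\R$-split reductive subgroup. If $\bmZ_{\bmG}\bmH/\bmZ(\bmH)$ is $\R$-anisotropic, then the action of $\rmH$ on $\rmG/\Gamma$ is uniformly non-divergent.
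\end{thm}

Here $\bmZ_{\bmG}\bmH$ is the centralizer of $\bmH$ and $\bmZ(\bmH)$ is its center. ``Without compact factors'' means that $\bmH$ is an almost direct product of an $\R$-split torus and a semisimple group with no $\R$-anisotropic simple factor.

\subsection{Method and earlier work}
The proof in \cite{ZZ21} treats the torus and the semisimple part of $\bmH$ separately. The torus pushes a point out of the cusp step by step, as in \cite{TW03}. The semisimple part is handled by the non-divergence of unipotent flows, combined with reduction theory and the results of \cite{DGUL}. In a sequel \cite{ZZ22} the same authors obtain a necessary and sufficient condition for reductive groups, drawing also on the topological methods of \cite{McM05,ST23}. We do not reprove that finer criterion, nor the applications given in \cite{ZZ21}.

We treat $\rmH$ as a whole. A point of $\rmG/\Gamma$ determines a lattice in $\frakg$. Among all bases of all lattices along an orbit, we choose one that almost minimizes
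\[
\sum_i (t_i-i)^2,
\]
where the $e^{t_i}$ are the Gram--Schmidt lengths of the basis. If such bases were unbounded, they would escape in a limiting direction $Y\in\frakg$. Minimality forces $Y$ to commute with $\frakh$, so the hypothesis puts $Y$ in $\frakh$. But then $\exp(-Y)\in\rmH$ improves the bases, which is absurd. Beyond textbook facts, the only input is Mostow's theorem on compatible Cartan involutions.

The individual ingredients have precedents. Lemma \ref{lemReduced} is the exchange step of Lenstra, Lenstra and Lov\'asz \cite{LLL82}. Up to a constant, our function is $\sum t_i^2$ plus a multiple of their logarithmic potential, and the decrease of $\sum t_i^2$ under an exchange is recorded in \cite[Section 4]{BA26}. The limiting direction is modelled on the canonical filtration of a lattice \cite{Gra84} and on Kempf's optimal destabilizing direction \cite{Kem78}. Our use of Cauchy--Schwarz is a form of the convexity of Kempf and Ness \cite{KN79}. Lemma \ref{lemDerivation} is an asymptotic analogue of the compatibility of the canonical filtration of an adjoint bundle with the bracket \cite{AB83}. Its proof uses that a semisimple bracket is a minimal vector, for which see \cite{Lau03}. What appears to be new is to minimize over the orbit and the basis simultaneously, and to deduce non-divergence from this.

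\subsection{Organization}
Section \ref{secLattices} concerns an arbitrary group acting on the lattices of a Euclidean space, and already settles the case of $\SL_N(\R)/\SL_N(\Z)$. In Section \ref{secGeneral} we apply it to the adjoint representation and prove Theorem \ref{thmMain}.

\section{Non-divergence in the space of lattices}\label{secLattices}

Let $V$ be a Euclidean space of dimension $N$ and let $A$ be any subgroup of $\SL(V)$. The exterior powers of $V$ carry the induced inner products.

The Gram--Schmidt process writes an ordered basis $b=(b_1,\dots,b_N)$ of $V$ uniquely as
\begin{equation}\label{equaGS}
b_i=e^{t_i}u_i+\sum_{j<i}\mu_{ij}\,e^{t_j}u_j,
\end{equation}
with $u(b)=(u_1,\dots,u_N)$ orthonormal, $t(b)=(t_1,\dots,t_N)\in\R^N$ and $\mu_{ij}\in\R$. Since $b_1\wedge\dots\wedge b_i=e^{t_1+\dots+t_i}\,u_1\wedge\dots\wedge u_i$, we have
\begin{equation}\label{equaPartial}
t_1+\dots+t_i=\log\norm{b_1\wedge\dots\wedge b_i}
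\end{equation}
and therefore
\begin{equation}\label{equaCocycle}
t(gb)=t(b)+t(g\,u(b))\qquad\text{for all } g\in\GL(V).
\end{equation}
Define the energy of $b$ by
\[
E(b):=\norm{t(b)-\rho}^2,\qquad \rho:=(1,2,\dots,N).
\]

\begin{defi}
A $\Z$-basis $b$ of a lattice $\Lambda\leq V$ is \textbf{almost minimal} (for $A$) if $|\mu_{ij}|\leq \frac12$ for all $j<i$, and
\[
E(b')\geq E(b)-\tfrac12
\]
for every $a\in A$ and every $\Z$-basis $b'$ of $a\Lambda$.
\end{defi}

Every $A$-orbit contains a lattice with an almost minimal basis. Indeed, $E\geq0$, so some basis comes within $\frac12$ of the infimum of $E$ along the orbit. Subtracting from each $b_i$ suitable integer multiples of $b_{i-1},\dots,b_1$, in this order, gives $|\mu_{ij}|\leq\frac12$ and does not change $t(b)$.

Now suppose that $(b^n)$ is an unbounded sequence of almost minimal bases whose lattices all have the same covolume. By \eqref{equaGS} the sequence $t(b^n)$ is unbounded too. We may thus pass to a subsequence along which
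\begin{equation}\label{equaLimit}
R_n:=\norm{t(b^n)}\to\infty,\qquad t(b^n)/R_n\to\xi,\qquad u(b^n)\to u.
\end{equation}
Here $u$ is an orthonormal basis and $\norm{\xi}=1$. Also $\sum\xi_i=0$, because $\sum t_i(b^n)$ is the logarithm of the covolume. The traceless symmetric operator $\Xi$ defined by $\Xi u_i=\xi_iu_i$ will be called an \textbf{escape direction} of the sequence.

\begin{prop}\label{propEscape}
An escape direction $\Xi$ has the following properties.
\begin{enumerate}
\item It commutes with every symmetric operator $X$ such that $\exp X\in A$.
\item The operator $\exp(-\Xi)$ does not belong to $A$.
\end{enumerate}
\end{prop}

We need two lemmas. The first comes from changing the basis, and the second from moving the lattice.

\begin{lem}\label{lemReduced}
An almost minimal basis satisfies $t_i\leq t_{i+1}+1$ for all $i<N$. In particular, $\xi_1\leq\dots\leq\xi_N$ in \eqref{equaLimit}.
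\end{lem}

\begin{proof}
Suppose that $D:=t_i-t_{i+1}>1$, and let $b'$ be obtained by exchanging $b_i$ and $b_{i+1}$. Only the $i$-th of the sums \eqref{equaPartial} can change. So the pair $(t_i,t_{i+1})$ becomes $(t_i-\delta,\,t_{i+1}+\delta)$ for some $\delta\in\R$, and the other entries stay the same. The new $i$-th Gram--Schmidt vector is $e^{t_{i+1}}u_{i+1}+\mu_{i+1,i}\,e^{t_i}u_i$, whence
\[
e^{-2\delta}=e^{-2D}+\mu_{i+1,i}^2 .
\]
This gives $\delta\leq D$. It also gives $e^{-2\delta}<e^{-2}+\frac14<\frac12$, so $2\delta>\log 2>\frac12$. Therefore
\[
E(b')-E(b)=-2\delta\,(D+1-\delta)\leq-2\delta<-\tfrac12,
\]
which contradicts almost minimality.
\end{proof}

\begin{lem}\label{lemVariation}
With $\xi$ and $u$ as in \eqref{equaLimit}, we have $\langle\xi,t(au)\rangle\geq0$ for every $a\in A$.
\end{lem}

\begin{proof}
Fix $a$ and put $\sigma_n:=t(a\,u(b^n))$, which converges to $t(au)$. By almost minimality and \eqref{equaCocycle},
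\[
-\tfrac12\leq E(ab^n)-E(b^n)=2\langle t(b^n)-\rho,\sigma_n\rangle+\norm{\sigma_n}^2 .
\]
Divide by $2R_n$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propEscape}]
For $a=\exp(-\Xi)$ we have $t(au)=-\xi$, so $\langle\xi,t(au)\rangle=-1$. Thus (2) follows from Lemma \ref{lemVariation}.

For (1), let $V_i$ be the span of $u_1,\dots,u_i$, and put
\[
w_i:=u_1\wedge\dots\wedge u_i,\qquad I:=\{i<N\mid \xi_i\neq\xi_{i+1}\}.
\]
For $a\in A$ the partial sums of $t(au)$ are the numbers $\log\norm{aw_i}$, and the last one is $0$ since $\det a=1$. Summation by parts turns Lemma \ref{lemVariation} into
\begin{equation}\label{equaAbel}
\sum_{i\in I}(\xi_{i+1}-\xi_i)\log\norm{aw_i}\leq0\qquad\text{for all }a\in A.
\end{equation}
The coefficients $\xi_{i+1}-\xi_i$ are positive by Lemma \ref{lemReduced}.

Let $a=\exp X\in A$ with $X$ symmetric. Then $a$ is symmetric on each $\wedge^iV$, and Cauchy--Schwarz gives
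\[
\norm{aw_i}\norm{a^{-1}w_i}\geq\langle aw_i,a^{-1}w_i\rangle=1 .
\]
Adding the inequalities \eqref{equaAbel} for $a$ and $a^{-1}$, we see that equality holds here for every $i\in I$. For such $i$ the vectors $aw_i$ and $a^{-1}w_i$ are proportional, that is, $a^2V_i=V_i$. Being symmetric, $X$ is a polynomial in $a^2=\exp(2X)$. So $X$ preserves $V_i$, and hence also $V_i^\perp$. Each eigenspace of $\Xi$ has the form $V_j\cap V_i^{\perp}$ with $i,j\in I\cup\{0,N\}$, and is therefore preserved by $X$. Thus $X$ commutes with $\Xi$.
\end{proof}

This already explains Theorem \ref{thmMain} for $\SL_N(\R)/\SL_N(\Z)$, with $A=\rmH$. For a suitable inner product on $\R^N$, the hypothesis on $\bmH$ implies that a traceless symmetric operator commuting with the symmetric elements of $\frakh$ lies in $\frakh$ (Lemma \ref{lemCentralizer} below). Then (1) and (2) are incompatible, so almost minimal bases of unimodular lattices are bounded. For general $\bmG$ we must also show that the escape direction comes from $\frakg$.

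\section{Non-divergence in the general case}\label{secGeneral}

Let $\bmH$ be as in Theorem \ref{thmMain}. We use the following theorem of Mostow \cite{Mos55} (see also \cite[Theorem 1.9]{BHC62}): \emph{if $\bmH$ is a reductive $\R$-subgroup of a semisimple $\R$-group $\bmG$, then some Cartan involution of $\frakg$ preserves $\frakh$.} Fix such an involution $\theta$, and let $\frakk$ and $\frakp$ be its $(+1)$- and $(-1)$-eigenspaces.

Let $B$ be the Killing form and equip $\frakg$ with the inner product $\langle X,Y\rangle:=-B(X,\theta Y)$. Then $\theta$ is an isometry and $(\ad X)^*=-\ad(\theta X)$. In particular, $\ad X$ is symmetric exactly when $X\in\frakp$, and is skew-symmetric when $X\in\frakk$. The Hilbert--Schmidt norm of $\ad X$ is given by
\begin{equation}\label{equaHS}
\norm{\ad X}_{\mathrm{HS}}^2=-\Tr\big(\ad X\,\ad(\theta X)\big)=\norm{X}^2 ,
\end{equation}
and consequently $\norm{[X,Y]}\leq\norm{X}\norm{Y}$.

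Since $\Gamma$ is arithmetic, $\Ad(\Gamma)$ preserves a lattice $\frakg_{\Z}\leq\frakg$ consisting of rational vectors. Replacing it by an integer multiple, we may assume that $[\frakg_{\Z},\frakg_{\Z}]\subset\frakg_{\Z}$. For $x=g\Gamma\in\rmG/\Gamma$ put
\[
\Lambda_x:=\Ad(g)\,\frakg_{\Z}.
\]
These lattices are closed under the bracket. They all have the same covolume, because $\Ad(\rmG)\leq\SL(\frakg)$. We apply Section \ref{secLattices} with $V=\frakg$ and $A=\Ad(\rmH)$.

\begin{lem}\label{lemDerivation}
Every escape direction of a sequence of almost minimal bases of lattices $\Lambda_{x_n}$ has the form $\Xi=\ad Y$ with $Y\in\frakp$.
\end{lem}

\begin{proof}
First consider a single almost minimal basis $b$ of some $\Lambda_x$, written as in \eqref{equaGS}, and let $V_i$ be the span of $b_1,\dots,b_i$. By Lemma \ref{lemReduced} we have $t_p\leq t_i+N$ whenever $p\leq i$. This has two consequences.
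\begin{itemize}
\item If $p\leq i$, then $\norm{b_p}\leq Ne^{t_i+N}\leq e^{t_i+2N}$.
\item If $v\in\Lambda_x\setminus V_{k-1}$, then $\norm{v}\geq e^{t_k-N}$. Indeed, let $b_l$ be the last basis vector occurring in $v$. Then $l\geq k$ and $|\langle v,u_l\rangle|\geq e^{t_l}$.
\end{itemize}
Suppose that $t_k-t_i-t_j>5N$. For $p\leq i$ and $q\leq j$, the vector $[b_p,b_q]\in\Lambda_x$ has norm at most $e^{t_i+t_j+4N}<e^{t_k-N}$, so it lies in $V_{k-1}$. Hence $[V_i,V_j]\subset V_{k-1}$, and in particular $\langle[u_i,u_j],u_k\rangle=0$.

Now let $u$ and $\xi$ be the limits in \eqref{equaLimit}, and put $c_{ijk}:=\langle[u_i,u_j],u_k\rangle$. Applying the previous paragraph to $b^n$ and letting $n\to\infty$, we get
\begin{equation}\label{equaFiltration}
c_{ijk}=0\qquad\text{whenever }\xi_k>\xi_i+\xi_j .
\end{equation}

Next, the sum of $c_{ijk}^2$ over any two of the indices, the third being fixed, equals $1$. For fixed $i$ or fixed $j$ this is \eqref{equaHS}. For fixed $k$ it follows from \eqref{equaHS} as well, since $c_{ijk}=\langle u_j,[u_k,\theta u_i]\rangle$ and $(\theta u_i)$ is an orthonormal basis. Hence
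\[
\sum_{i,j,k}c_{ijk}^2\,(\xi_i+\xi_j-\xi_k)=\sum_i\xi_i+\sum_j\xi_j-\sum_k\xi_k=0 .
\]
By \eqref{equaFiltration} every term on the left is nonnegative, so every term vanishes. In other words, $\Xi[u_i,u_j]=(\xi_i+\xi_j)[u_i,u_j]$ for all $i,j$, which says that $\Xi$ is a derivation. As $\frakg$ is semisimple, $\Xi=\ad Y$ for some $Y\in\frakg$. Finally $Y\in\frakp$, because $\Xi$ is symmetric.
\end{proof}

The next two lemmas are standard, and we include proofs for completeness. The first restates the hypothesis on $\bmH$. The second is the form of Mahler's criterion that we need.

\begin{lem}\label{lemCentralizer}
If $Y\in\frakp$ commutes with $\frakh\cap\frakp$, then $Y\in\frakh$.
\end{lem}

\begin{proof}
Put $\fraks:=\frakh\cap\frakp$, so that $\frakh=(\frakh\cap\frakk)\oplus\fraks$. Then $\fraks+[\fraks,\fraks]$ is an ideal of $\frakh$. Its orthogonal complement $\frakc$ in $\frakh$ lies in $\frakk$, and is again an ideal because $\ad(\frakh)$ is closed under adjoints. Since $\bmH$ has no compact factors, every nonzero ideal of $\frakh$ contains a nonzero element $X$ tangent to an $\R$-split torus. For such an $X$ the operator $\ad X$ has a nonzero real eigenvalue, so it is not skew-symmetric. Thus $\frakc=0$, and $\fraks$ generates $\frakh$.

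It follows that $Y$ commutes with $\frakh$. As $\ad Y$ is diagonalizable over $\R$, the Zariski closure of $\exp(\R Y)$ is an $\R$-split torus in $\bmZ_{\bmG}\bmH$. Its image in the anisotropic group $\bmZ_{\bmG}\bmH/\bmZ(\bmH)$ is trivial, so $Y\in\frakh$.
\end{proof}

\begin{lem}\label{lemMahler}
If the lattices $\Lambda_{x_n}$ have $\Z$-bases $b^n$ that form a bounded sequence, then $(x_n)$ has a convergent subsequence.
\end{lem}

\begin{proof}
The covolume is fixed, so along a subsequence $b^n$ converges to a basis $b$ of $\frakg$. The structure constants of $\frakg$ in the basis $b^n$ are integers and converge to those in the basis $b$, so they agree with them for large $n$. The linear map sending $b^n$ to $b$ is then an automorphism of $\frakg$, and it tends to the identity. Since $\Ad:\rmG\to\Aut(\frakg)^\circ$ is a covering, for large $n$ this map is $\Ad(\ep_n)$ with $\ep_n\to1$ in $\rmG$. Hence $\Lambda_{\ep_nx_n}$ is independent of $n$.

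The stabilizer of $\frakg_{\Z}$ in $\rmG$ is discrete and contains the lattice $\Gamma$, so it contains $\Gamma$ with finite index. Thus $x\mapsto\Lambda_x$ has finite fibres. Along a further subsequence $\ep_nx_n$ is constant, and $(x_n)$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The set
\[
C:=\{x\in\rmG/\Gamma\mid \Lambda_x\text{ has an almost minimal basis}\}
\]
meets every $\rmH$-orbit, so it is enough to show that its closure is compact. Take a sequence $(x_n)$ in $C$ and almost minimal bases $b^n$ of $\Lambda_{x_n}$. By Lemma \ref{lemMahler} it suffices to prove that $(b^n)$ is bounded.

If it is not, it has an escape direction $\Xi$, and $\Xi=\ad Y$ with $Y\in\frakp$ by Lemma \ref{lemDerivation}. For $X\in\frakh\cap\frakp$ the operator $\ad X$ is symmetric and $\exp(\ad X)\in\Ad(\rmH)$. By Proposition \ref{propEscape}(1) it commutes with $\ad Y$, so $[X,Y]=0$. Lemma \ref{lemCentralizer} now gives $Y\in\frakh$. Hence $\exp(-\Xi)=\Ad(\exp(-Y))\in\Ad(\rmH)$, contradicting Proposition \ref{propEscape}(2).
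\end{proof}

\begin{thebibliography}{EMV09}

\bibitem[AB83]{AB83}
M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[BA26]{BA26}
J.~Blanco-Romero and F.~Almenares Mendoza, \emph{Variational and majorization principles in lattice reduction}, arXiv:2604.27801 (2026).

\bibitem[BHC62]{BHC62}
A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem[DGUL]{DGUL}
C.~Daw, A.~Gorodnik, E.~Ullmo and J.~Li, \emph{The space of homogeneous probability measures on $\overline{\Gamma\backslash X}^{S}_{\max}$ is compact}, Math. Ann. \textbf{386} (2023).

\bibitem[DM91]{DM91}
S.~G. Dani and G.~A. Margulis, \emph{Asymptotic behaviour of trajectories of unipotent flows on homogeneous spaces}, Proc. Indian Acad. Sci. Math. Sci. \textbf{101} (1991), 1--17.

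\bibitem[EMV09]{EMV09}
M.~Einsiedler, G.~Margulis and A.~Venkatesh, \emph{Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces}, Invent. Math. \textbf{177} (2009), 137--212.

\bibitem[Gra84]{Gra84}
D.~R. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984), 600--634; part II, ibid. \textbf{61} (1986), 661--676.

\bibitem[Kem78]{Kem78}
G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[Lau03]{Lau03}
J.~Lauret, \emph{On the moment map for the variety of Lie algebras}, J. Funct. Anal. \textbf{202} (2003), 392--423.

\bibitem[LLL82]{LLL82}
A.~K. Lenstra, H.~W. Lenstra, Jr. and L.~Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982), 515--534.

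\bibitem[McM05]{McM05}
C.~T. McMullen, \emph{Minkowski's conjecture, well-rounded lattices and topological dimension}, J. Amer. Math. Soc. \textbf{18} (2005), 711--734.

\bibitem[Mos55]{Mos55}
G.~D. Mostow, \emph{Self-adjoint groups}, Ann. of Math. (2) \textbf{62} (1955), 44--55.

\bibitem[ST23]{ST23}
O.~N. Solan and N.~Tamam, \emph{On topologically big divergent trajectories}, Duke Math. J. \textbf{172} (2023).

\bibitem[TW03]{TW03}
G.~Tomanov and B.~Weiss, \emph{Closed orbits for actions of maximal tori on homogeneous spaces}, Duke Math. J. \textbf{119} (2003), 367--392.

\bibitem[ZZ21]{ZZ21}
H.~Zhang and R.~Zhang, \emph{Nondivergence on homogeneous spaces and rigid totally geodesics}, arXiv:2111.02002 (2021).

\bibitem[ZZ22]{ZZ22}
H.~Zhang and R.~Zhang, \emph{Nondivergence of reductive group action on homogeneous spaces}, arXiv:2209.06463 (2022).

\end{thebibliography}

\end{document}
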